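\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\KK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\diam}{\operatorname{diam}}

\title{Schmidt's game on compact sets:\\ generic dimension from a single strategy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Farkas, Fraser, Nesharim and Simmons on
the lower and Assouad dimensions of compact sets which are generic for Schmidt's
game. All four parts follow from one memoryless strategy, available to either
player, and one count. The same strategy, slightly modified, lets Bob make the
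two dimensions equal, which answers a question of those authors.

\emph{Mathematics Subject Classification} 2020: primary: 28A80, 91A44;
secondary: 91A05.

\emph{Key words and phrases}: Schmidt's game, Hausdorff metric, Assouad
dimension, lower dimension.
\end{abstract}

\section{Schmidt's game and compact sets}

Schmidt's game \cite{S} takes place in a complete metric space and has two
parameters $\alpha,\beta\in(0,1)$, which we call the \emph{ratios} of Alice and
Bob, respectively. All balls are closed and come with a specified centre and
radius.
\begin{enumerate}
\item Bob opens with any ball. The players then alternate, starting with Alice.
\item A player with ratio $\lambda$ who is offered a ball of radius $R$ replies
with a ball of radius $\lambda R$, moving the centre by at most $(1-\lambda)R$.
\item The balls are nested, and their only common point is the \emph{outcome}.
\end{enumerate}
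A set $S$ is \emph{winning} if there is an $\alpha$ such that, for every $\beta$,
Alice can force the outcome into $S$. In particular, $S$ is not winning if for
every $\alpha$ there is a $\beta$ for which Bob can force the outcome out of $S$.

Throughout, $(X,d)$ is a nonempty complete separable metric space, and the game
is played in the complete space $\KK(X)$ of its nonempty compact subsets with the
Hausdorff metric $d_H$. The outcome is thus a compact set $K\subseteq X$. Farkas,
Fraser, Nesharim and Simmons \cite{FFNS} initiated the study of the dimensions of
$K$. In $\R^d$ their main theorem says that Alice can keep these dimensions
strictly between $0$ and $d$, while Bob can push them as near to either endpoint
as he likes by taking $\beta$ small. We reprove that theorem for general metric
spaces, using only the definitions.

\section{Results}

\subsection{Dimensions of the outcome}

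A set is \emph{$r$-separated} if any two of its points are more than $r$ apart.
For nonempty $Y\subseteq X$, let $N_r(Y)\in\N\cup\{\infty\}$ be the supremum of
the sizes of the finite $r$-separated subsets of $Y$. The \emph{lower dimension}
$\dim_LY$ is the supremum of those $t\geq0$ for which some $c>0$ satisfies
\[
N_r(Y\cap B(x,R))\geq c\,(R/r)^t
\qquad\big(x\in Y,\ 0<r<R\leq\max\{\diam Y,1\}\big),
\]
and the \emph{Assouad dimension} $\dim_AY$ is the infimum of those $t\geq0$ for
which some $C>0$ satisfies
\[
N_r(Y\cap B(x,R))\leq C\,(R/r)^t\qquad(x\in Y,\ 0<r<R).
\]
Clearly $\dim_LY\leq\dim_AY$. As in \cite{FFNS}, the space $X$ is
\emph{uniformly perfect} when $\dim_LX>0$, \emph{doubling} when $\dim_AX<\infty$,
and \emph{Assouad sharp} when it is doubling and the infimum defining $\dim_AX$
is attained. The definitions in \cite{FFNS} use the least number $N'_r$ of open
sets of diameter at most $r$ in a cover. They agree with ours because
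$N'_{3r}\leq N_r\leq N'_r$.

\begin{thm}[{Farkas--Fraser--Nesharim--Simmons \cite[Theorem 2.2]{FFNS}}]
\label{main}\hspace{1mm}
\begin{enumerate}
\item[\textup{(i)}] For uniformly perfect $X$, the set
$\{K\in\KK(X):\dim_LK>0\}$ is winning.
\item[\textup{(ii)}] For any $X$ and any real $s<\dim_LX$, the set
$\{K\in\KK(X):\dim_LK<s\}$ is not winning.
\item[\textup{(iii)}] For Assouad sharp $X$ with $\dim_AX>0$, the set
$\{K\in\KK(X):\dim_AK<\dim_AX\}$ is winning.
\item[\textup{(iv)}] For doubling $X$ and any $\varepsilon>0$, the set
$\{K\in\KK(X):\dim_AK>\varepsilon\}$ is not winning.
\end{enumerate}
\end{thm}

\begin{rem}\label{degenerate}
Our wording excludes two degenerate readings of the original statement. Both are
tacitly excluded by the proof in \cite{FFNS}, and both are false. First, the set
in (iii) is empty if $\dim_AX=0$, which for an Assouad sharp space means that $X$
is finite. Second, (ii) is stated in \cite{FFNS} with $s=\dim_LX-\varepsilon$.
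This is the same statement when $\dim_LX<\infty$. When $\dim_LX=\infty$ our proof
covers every finite $s$, and Section \ref{sec:infinite} shows that $s=\infty$
cannot be allowed.
\end{rem}

\subsection{One strategy for both players}

The geometry of $X$ enters only through two functions of $T>1$:
\[
N^-(T)=\inf_{x\in X,\ 0<R\leq1}N_{R/T}(B(x,R)),\qquad
N^+(T)=\sup_{x\in X,\ R>0}N_{R/T}(B(x,R)).
\]
Each part of Theorem \ref{main} amounts to a choice of a player and an integer in
the following statement.

\begin{prop}\label{strategy}
Suppose that one player has ratio $\lambda<1/32$ and the other has ratio $\mu$.
For any integer $M$ with $1\leq M\leq N^-\big(1/(32\lambda)\big)$, the player
with ratio $\lambda$ can force
\[
\dim_LK\geq\frac{\log M}{-\log\alpha\beta}
\qquad\text{and}\qquad
\dim_AK\leq\frac{\log\big(MN^+(4/\mu)\big)}{-\log\alpha\beta}\,.
\]
\end{prop}

The only earlier proof of Theorem \ref{main} known to us is
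\cite[Sections 3.1--3.4]{FFNS}. From it we take the ideas of playing finite
separated sets, counting branches, and letting Bob imitate Alice. That proof has
one strategy for lower bounds and another for upper bounds. Each is defined
recursively inside the balls of $X$ built in the preceding round, and each of the
four parts has its own estimate. The upper bounds also need a count of the
construction balls meeting an arbitrary ball, and in (iii) a separate discussion
of Bob's opening.

Here the player ignores the history of the game, and no nested family of balls in
$X$ is maintained. The tree is found afterwards, inside the outcome. If $K$ is
within Hausdorff distance $\rho$ of a $4\rho$-separated set, then
$d(y,z)\leq2\rho$ is an \emph{equivalence relation} on $K$. The classes for
different $\rho$ are automatically nested, and they are themselves balls of $K$,
so one count of them controls both dimensions. This is the familiar behaviour of
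balls in an ultrametric space, see for example \cite{H}. Dimension bounds of the
form $\log M/(-\log\alpha\beta)$ go back to Schmidt \cite{S}.

\subsection{Equality of the two dimensions}

It is asked in \cite[Remark 2.3]{FFNS} whether $\dim_LK<\dim_AK$ is a winning
property, in particular for $X=\R^d$, and a positive answer is suggested. A small
change to our strategy shows that the answer is negative.

\begin{thm}\label{equal}
Let $X$ be doubling and $0<s<\dim_LX$. For every $\alpha$ there is a $\beta$ for
which Bob can force $\dim_LK=\dim_AK=s$. Hence
$\{K\in\KK(X):\dim_LK<\dim_AK\}$ is not winning for any doubling uniformly
perfect space $X$.
\end{thm}

We hit the exact value $s$ by fitting the contraction ratio to an integer
branching number. Chen, Wu and Wu \cite[Section 4]{CWW} do the same, with no
opponent present, to build subsets of prescribed lower dimension.

\section{Proofs}

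Sections \ref{sec:strategy} and \ref{sec:main} contain the whole proof of Theorem
\ref{main}.

\subsection{Proof of Proposition \ref{strategy}}\label{sec:strategy}

\emph{The move.} The player moves arbitrarily until offered a ball of radius at
most $1$. From then on, let $F_n\in\KK(X)$ and $R_n=(\alpha\beta)^nR_0\leq 1$,
$n\geq0$, be the centres and radii offered. The replies have radii
$\rho_n=\lambda R_n$, and $\rho_{n-1}=R_n/\mu>R_n$.

Take a maximal $(R_n/2)$-separated subset $G_n$ of $F_n$, which is finite by
compactness. Replace each $x\in G_n$ by a \emph{cluster}, that is, a
$4\rho_n$-separated set of $M$ points of $B(x,R_n/8)$. Clusters exist because
$(R_n/8)/(4\rho_n)=1/(32\lambda)$. Play the union $E_n$ of the clusters as the
new centre. This is legal, since
\[
d_H(E_n,F_n)\leq R_n/8+R_n/2\leq(1-\lambda)R_n.
\]
Points of different clusters are more than $R_n/4>4\rho_n$ apart, so $E_n$ is
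$4\rho_n$-separated.

\medskip
\emph{The count.} The outcome satisfies $d_H(K,E_n)\leq\rho_n$. Hence the sets
$K\cap B(e,\rho_n)$, $e\in E_n$, are nonempty and cover $K$. Call them
\emph{$n$-cells}. By the triangle inequality, for $y,z\in K$,
\begin{equation}\label{cells}
y\text{ and }z\text{ lie in the same $n$-cell}\iff d(y,z)\leq2\rho_n.
\end{equation}
Let $n\geq1$. The $M$ cells arising from a point $x\in G_n$ lie in $B(x,R_n/4)$,
which has diameter less than $2\rho_{n-1}$. By \eqref{cells} they lie in a single
$(n-1)$-cell $K\cap B(e,\rho_{n-1})$, and then
\[
d(x,e)\leq R_n/4+\rho_{n-1}\leq2\rho_{n-1}=2R_n/\mu.
\]
As $G_n$ is $(R_n/2)$-separated, at most $N^+(4/\mu)$ points $x$ correspond to
any one $e$. So every $(n-1)$-cell is a union of $n$-cells, and their number is
between $M$ and $L:=MN^+(4/\mu)$.

\medskip
\emph{The dimensions.} Let $z\in K$ and $0<r<R\leq2\rho_0$. Choose $m\leq n$ with
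$2\rho_{m+1}<R\leq2\rho_m$ and $2\rho_{n+1}<r\leq2\rho_n$. By \eqref{cells}, the
set $K\cap B(z,R)$ contains an $(m+1)$-cell and is contained in an $m$-cell.
Also by \eqref{cells}, points of distinct $n$-cells are more than $r$ apart,
whereas points of a common $(n+1)$-cell are not. Therefore
\begin{equation}\label{count}
M^{n-m-1}\leq N_r(K\cap B(z,R))\leq L^{n-m+1}.
\end{equation}
Since $n-m$ is within $1$ of $\log(R/r)/(-\log\alpha\beta)$, these are the
inequalities defining the two dimensions, with the claimed exponents and with
$c=M^{-2}$ and $C=L^2$. (If $L=\infty$, the upper bound is vacuous.) Radii
$R>2\rho_0$ change only the constants: in the upper bound because $K$ is a finite
union of $0$-cells, and in the lower bound because $R\leq\max\{\diam K,1\}$.
\qed

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

We apply Proposition \ref{strategy}, with $(\lambda,\mu)=(\alpha,\beta)$ for
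Alice and $(\lambda,\mu)=(\beta,\alpha)$ for Bob. By definition, if
$0<t<\dim_LX$ then $N^-(T)\geq cT^t$ for some $c>0$ and all $T>1$.

\medskip
(i) Choose $\alpha<1/32$ with $N^-\big(1/(32\alpha)\big)\geq2$. For every
$\beta$, Alice takes $M=2$ and forces $\dim_LK>0$.

\medskip
(ii) We may assume $s>0$, since otherwise the set is empty. Fix $\alpha$ and
$t\in(s,\dim_LX)$. For $\beta<1/32$, Bob takes $M=\lceil c(32\beta)^{-t}\rceil$.
As $\beta\to0$ we have $\log M/(-\log\alpha\beta)\to t$, so for small $\beta$ he
forces $\dim_LK>s$.

\medskip
(iii) Write $D=\dim_AX>0$, so that $N^+(T)\leq CT^D$ by sharpness. Choose
$\alpha<1/32$ with $C(4\alpha)^D<1$. For every $\beta$ we then have
$N^+(4/\beta)<(\alpha\beta)^{-D}$, so Alice takes $M=1$ and forces $\dim_AK<D$.

\medskip
(iv) Fix $\alpha$. Since $X$ is doubling, $N^+(4/\alpha)<\infty$. For
$\beta<1/32$, Bob takes $M=1$ and forces
$\dim_AK\leq\log N^+(4/\alpha)/(-\log\alpha\beta)$, which is at most
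$\varepsilon$ for small $\beta$. \qed

\subsection{Proof of Theorem \ref{equal}}

Fix $\alpha$ and $t\in(s,\dim_LX)$. Given an integer $M$, define $\beta$ by
$(\alpha\beta)^{-s}=M$. Take $M$ so large that $\beta<1/32$ and
\[
N^+(4/\alpha)\leq M\leq c(\alpha/32)^tM^{t/s}\leq N^-\big(1/(32\beta)\big).
\]
Bob plays as in Section \ref{sec:strategy}, with one change for $n\geq1$. Since
$d_H(F_n,E_{n-1})\leq\rho_{n-1}$, the set $G_n$ splits into the disjoint groups
$G_n\cap B(e,\rho_{n-1})$, $e\in E_{n-1}$. Each group has at most
$N^+(4/\alpha)\leq M$ points. For each nonempty group, Bob deletes points from
its clusters, emptying none of them, until exactly $M$ points remain in total.

The move is still legal and \eqref{cells} still holds. The $n$-cells arising from
the group of $e$ lie in $B(e,2\rho_{n-1})$, which meets no $(n-1)$-cell except
that of $e$. Thus each $(n-1)$-cell, being nonempty, consists of exactly $M$ of
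the $n$-cells. So \eqref{count} holds with $L=M$, and
$s\leq\dim_LK\leq\dim_AK\leq s$. \qed

\subsection{Proof of the last claim in Remark \ref{degenerate}}
\label{sec:infinite}

We construct $X$ with $\dim_LX=\infty$ for which $\{K\in\KK(X):\dim_LK<\infty\}$
is winning. \emph{Mark} integers $1=k_1<k_2<\cdots$ so that every finite string
of positive integers occurs infinitely often in the sequence of gaps
$k_{i+1}-k_i$. Put $A_k=\N$ if $k$ is marked, and $A_k=\{1,\dots,k_{i+1}-k_i\}$
if $k_i<k<k_{i+1}$. The space $X=\prod_{k\geq1}A_k$, with
$d(x,y)=2^{-\min\{k\,:\,x_k\neq y_k\}}$, is complete and separable, and
\[
N_r(B(x,R))=\prod_{k\geq1\,:\ r<2^{-k}\leq R}\#A_k.
\]
Any $\ell$ consecutive factors have product at least $\ell^\ell$, so
$\dim_LX=\infty$.

Let $\alpha=2^{-6}$, let $\beta$ be arbitrary, and let Alice play as in Section
\ref{sec:strategy} with $M=1$. Write $R_n=2^{-u-np}$, so that $p>6$. The count in
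that section shows that the number of $n$-cells in the $(n-1)$-cell of $e$ is at
most
\[
N_{R_n/2}(B(e,2\rho_{n-1}))=\prod_{k\in I_n}\#A_k,
\qquad I_n=\N\cap\big[u+(n-1)p+5,\ u+np+1\big).
\]
Given $\ell\geq1$, choose an integer $h>u$ such that the numbers
$h+\lfloor j(p+1/\ell)\rfloor$, $0\leq j\leq(p+2)\ell$, are consecutive marked
integers. Modulo $p$, the numbers $h+j(p+1/\ell)-u$ advance in steps of $1/\ell$,
so some $\ell+1$ successive ones lie in $[2,4)$. Hence, for some $m\geq0$, there
are $\ell+1$ consecutive marked integers, one in each interval
$(u+np+1,u+np+4)$ with $m\leq n\leq m+\ell$.

Each of $I_{m+1},\dots,I_{m+\ell}$ therefore lies strictly inside a gap of length
at most $p+2$, and has at most $p$ elements. So an $m$-cell contains at most
$(p+2)^{p\ell}$ of the $(m+\ell)$-cells, while $\rho_m/\rho_{m+\ell}=2^{p\ell}$.
Since $\ell$ is arbitrary, \eqref{cells} gives $\dim_LK\leq\log_2(p+2)<\infty$.
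\qed

\end{document}
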